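\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mL}{\mathbb{L}}
\DeclareMathOperator{\QCSP}{QCSP}
\DeclareMathOperator{\NAE}{NAE}
\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\OR}{OR}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The Complexity of Quantified Phylogeny Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of quantified constraint satisfaction on the leaves of binary trees. The constraints are Boolean combinations of rooted triples, and each variable is quantified existentially or universally. We prove that for every finite constraint language that can express rooted triples or quartets, the problem is P-complete, coNP-complete, or PSPACE-complete, and that all three cases occur. There are two tractable classes, both with a simple syntactic description. Both contain the rooted triple relation, so rooted triple consistency stays in P under unbounded quantifier alternation. Our algorithm describes the winning positions by systems of linear equations over the two-element field, which it finds by a greatest fixed point computation. The hardness proofs evaluate monotone circuits along one branch of the tree.
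\end{abstract}

\section{Introduction}

A \emph{rooted triple} $xy|z$ states that the leaves $x$ and $y$ of a rooted tree are more closely related to each other than to $z$. Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU} showed how to decide in polynomial time whether some tree satisfies a given set of rooted triples. For other natural constraints, such as quartets~\cite{Steel} and forbidden triples~\cite{Bryant}, this problem is NP-complete. Extending work of Bodirsky and Mueller~\cite{BM}, Bodirsky, Jonsson, and Pham~\cite{BJP} proved that every finite set of Boolean combinations of rooted triples gives a satisfiability problem that is in P or NP-complete.

We study the two-player version of these problems. The tree now grows one leaf at a time, and some leaves are inserted by an adversary. For example, $\exists x\,\forall y\,\exists z\;(xy|z)$ is true, because $z$ can be attached above everything that came before, whereas $\exists x\,\exists z\,\forall y\;(xy|z)$ is false. Evaluating such sentences is a \emph{quantified constraint satisfaction problem} (QCSP).

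Classifying QCSPs is usually much harder than classifying the corresponding satisfiability problems. Over finite domains, Zhuk and Martin~\cite{ZM} found languages whose QCSP is complete for coNP, for DP, and for $\Theta_2^{\mathrm P}$. Over infinite domains the simplest case is that of \emph{equality languages}. Their study was begun by Bodirsky and Chen~\cite{BC} and completed more than a decade later by Zhuk, Martin, and Wrona~\cite{ZMW}: each of these problems is in logarithmic space, NP-complete, or PSPACE-complete. Several large families of languages over $(\mathbb Q;<)$ have also been analysed~\cite{CW,BCW,RSW}. These are the results closest to ours. We are not aware of an earlier result on quantified phylogeny constraints, even for rooted triples alone.

We prove a trichotomy for all phylogeny languages that can express rooted triples or quartets: the QCSP is P-complete, coNP-complete, or PSPACE-complete. By~\cite{BJP}, this covers every phylogeny language except those whose satisfiability problem is trivial or is that of an equality language. We do not classify these degenerate languages.

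The classification differs from the existential one in several ways. The single tractable class of~\cite{BJP} contains languages of all three complexities. There are two tractable classes, and mixing them yields coNP-complete problems. Finally, all the NP-hard cases of~\cite{BJP} within our scope become PSPACE-complete. So NP-completeness, which occurs for equality languages, does not appear in the list, and coNP-completeness does.

We use two ingredients from~\cite{BJP}. The first is a structure theorem, which lets us assume that all relations are defined by \emph{affine Horn formulas}. The second is the description of the possible splits at a node by linear equations modulo two. Under quantifier alternation, the split of a set of variables is also constrained by variables that have not been played yet. We show that the relevant future variables form a greatest fixed point, and that the equations on this set describe the winning positions exactly. The remaining difficulty comes from constraints that are switched on when two variables become equal. We show that such a constraint always causes coNP-hardness. It causes PSPACE-hardness if it can be switched on by a variable that is otherwise free to go anywhere.

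The paper is organised as follows. Section~\ref{sect:problems} defines the problems, gives examples, and states the classification. Section~\ref{sect:toolbox} collects the known results that we need and some simple consequences. Section~\ref{sect:hard} contains the hardness proofs, and Section~\ref{sect:alg} the algorithms. The two are combined in Section~\ref{sect:main}.

\section{Quantified Phylogeny Problems}\label{sect:problems}

We first fix notation for trees (Section~\ref{sect:trees}), then define the problems (Section~\ref{sect:qcsp}), and then describe the borders between the three complexities (Section~\ref{sect:border}).

\subsection{Leaves and Splits}\label{sect:trees}

For leaves of a rooted binary tree, write $xy|z$ if the youngest common ancestor of $x,y$ lies strictly below that of $x,y,z$. In particular, $xx|z$ says that $x\neq z$. The leaf sets of finite binary trees with this ternary relation form an amalgamation class, whose Fra\"iss\'e limit is denoted by $(\mL;C)$; see~\cite{BJP}. We call the elements of $\mL$ \emph{leaves}. For non-empty finite sets of leaves, $A|B$ means that $aa'|b$ and $bb'|a$ for all $a,a'\in A$ and $b,b'\in B$.

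A \emph{tuple} is a map $t\colon V\to\mL$, where $V$ is a finite set of variables. Its \emph{classes} are the maximal sets of variables on which it is constant. Its entries span a finite binary tree, whose leaves correspond to the classes. We use two properties of $(\mL;C)$ throughout. Tuples that satisfy the same triples are \emph{isomorphic}, that is, an automorphism maps one to the other. And every way of adding finitely many leaves to the tree of a tuple is realised in $\mL$.

A leaf $c$ is \emph{new} for $t$ if $c\notin t(V)$. A new leaf $c$ is a \emph{sibling} of $t(x)$ if $c\,t(x)|d$ for every entry $d\neq t(x)$ of $t$.

If $t$ is not constant on $W\subseteq V$, there is a unique partition of $W$ into non-empty \emph{sides} $W_0,W_1$ with $t(W_0)|t(W_1)$. This is the \emph{split} of $t$ on $W$. If $W'\subseteq W$ meets both sides, then the split on $W$ restricts to the split on $W'$.

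\subsection{Quantified Constraints}\label{sect:qcsp}

A \emph{phylogeny language} is a structure $\Gamma$ on $\mL$ whose relations are first-order definable in $(\mL;C)$. A formula is \emph{positive Horn (pH)} if it is built from atomic formulas, including equalities, with $\wedge$, $\exists$, and $\forall$. It is \emph{primitive positive (pp)} if $\forall$ is not used. If $\Gamma$ is \emph{finite}, meaning that it has finitely many relations, we consider the following problem.

\medskip
\noindent $\QCSP(\Gamma)$\\
INSTANCE: A pH-sentence $\Phi$ over $\Gamma$ in prenex form.\\
QUESTION: Is $\Phi$ true in $\Gamma$?
\medskip

We view $\Phi$ as a game in which an existential and a universal player choose leaves in the order of the prefix. The problem is in PSPACE, since only the finite tree built so far has to be stored. Adding finitely many pH-definable relations to $\Gamma$ does not change the complexity: substitute the definitions and append their quantifiers to the prefix.

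Besides $C$, two relations play a special role:
\begin{align*}
N(x,y,z) &\;:\Leftrightarrow\; xy|z\;\vee\; yz|x,\\
Q(x,y,u,v) &\;:\Leftrightarrow\; (xy|u\wedge xy|v)\;\vee\;(uv|x\wedge uv|y).
\end{align*}
Thus $N(x,y,z)$ says that $x\neq z$ and that $y$ lies below the youngest common ancestor of $x$ and $z$. The \emph{quartet relation} $Q$ says that the path from $x$ to $y$ avoids the path from $u$ to $v$.

A phylogeny language is \emph{degenerate} if it has a constant endomorphism or is homomorphically equivalent to a structure definable from equality alone.

\begin{theorem}\label{thm:trichotomy}
Let $\Gamma$ be a finite non-degenerate phylogeny language. Then $\QCSP(\Gamma)$ is P-complete, coNP-complete, or PSPACE-complete.
\end{theorem}

\begin{example}
The problem is P-complete for $(\mL;C)$. It stays P-complete if we add the relation $\{x,y\}|\{u,v\}\vee\{x,u\}|\{y,v\}\vee\{x,v\}|\{y,u\}$, which says that four variables are split two against two.
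\end{example}

\begin{example}\label{ex:conp}
Let $R_1$ be defined by $xy|z\vee x=y=z$, and $R_2$ by $x\neq y\vee u\neq v$. The problem is P-complete for $(\mL;C,R_1)$ and for $(\mL;C,R_2)$, but coNP-complete for $(\mL;C,R_1,R_2)$.
\end{example}

\begin{example}\label{ex:pspace}
The problem is PSPACE-complete for $(\mL;Q)$. It is also PSPACE-complete for the relation $x\neq y\vee uv|w$, although satisfiability is in P for this relation~\cite{BJP}.
\end{example}

\subsection{The Borders Between the Three Cases}\label{sect:border}

Let $W$ be a set of variables and let $e\subseteq W$ have even size. The \emph{parity clause} $[W:e]$ holds for $t$ if $t$ is constant on $W$, or if each side of its split on $W$ contains an even number of elements of $e$. We write $+$ for symmetric difference. The following rules are immediate:
\begin{equation}\label{eq:rules}
[W':e]\Rightarrow[W:e]\ \text{ for } W'\subseteq W,\qquad\qquad [W:e]\wedge[W:e']\Rightarrow[W:e+e'].
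\end{equation}
A \emph{negative clause} is a disjunction of disequalities. An example is $\NAE(W)$, which says that the variables in $W$ are not all equal. A \emph{strict parity clause} is a formula $[W:e]\wedge\NAE(W)$. For instance, $x=y$ is the parity clause $[\{x,y\}:\{x,y\}]$, and $xy|z$ is the strict version of $[\{x,y,z\}:\{x,y\}]$.

\begin{definition}
A relation is
\begin{itemize}
\item \emph{unconditional} if it is defined by a conjunction of parity clauses and negative clauses;
\item \emph{strict} if it is defined by a conjunction of equalities, strict parity clauses, and negative clauses;
\item \emph{connected} if it is defined by a conjunction of parity clauses and clauses $\NAE(W)$.
\end{itemize}
A language has one of these properties if all its relations have it.
\end{definition}

Strict and connected relations are unconditional. For $R\subseteq\mL^{V\cup\{y\}}$ with $y\notin V$ and for $x\in V$, put $R_{y=x}:=\{t\in\mL^V:(t,t(x))\in R\}$.

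\begin{definition}
Suppose that $R_{y=x}\neq\emptyset$ and that $t\in\mL^V\setminus R_{y=x}$ is injective. Then $R$ has a \emph{jump} at $(t,x)$ if $(t,c)\in R$ for every sibling $c$ of $t(x)$. It has a \emph{hole} at $(t,x)$ if $(t,c)\in R$ for every new leaf $c$.
\end{definition}

Every hole is a jump. The second relation in Example~\ref{ex:pspace} has a hole at $(t,x)$ for every injective $t$ that violates $uv|w$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite phylogeny language in which $C$ is pH-definable.
\begin{enumerate}
\item If $\Gamma$ is strict or connected, then $\QCSP(\Gamma)$ is P-complete.
\item Otherwise, if neither $N$ nor a relation with a hole is pH-definable in $\Gamma$, then $\QCSP(\Gamma)$ is coNP-complete.
\item Otherwise, $\QCSP(\Gamma)$ is PSPACE-complete.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sect:main}.

\section{Toolbox}\label{sect:toolbox}

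Section~\ref{sect:known} states what we take from the literature on phylogeny languages. Section~\ref{sect:refine} studies how relations behave when equal leaves are pulled apart.

\subsection{Affine Horn Relations}\label{sect:known}

An \emph{affine Horn clause} is a disjunction of disequalities and at most one parity clause. A relation is \emph{affine Horn} if a conjunction of such clauses defines it. In~\cite{BJP}, a clause may require the split to lie in a linear subspace of $\{0,1\}^W$ that contains the constant vectors. This gives the same relations, since such a subspace is defined by equations with an even number of variables.

\begin{theorem}[{\cite[Sections 3.1, 4.1 and 8.4]{BJP}}]\label{thm:BJP}
Let $\Gamma$ be a phylogeny language, not necessarily finite.
\begin{enumerate}
\item If $\Gamma$ is non-degenerate, then $C$ or $Q$ is pp-definable in $\Gamma$.
\item If $C$ is pp-definable in $\Gamma$ and $N$ is not, then every relation that is pp-definable in $\Gamma$ is affine Horn.
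\end{enumerate}
\end{theorem}

Applying the second part to the language of all pH-definable relations shows that it also holds with ``pH'' in place of ``pp''.

We also need the standard fact that the tree can be re-rooted at a leaf $c$; see~\cite{BJPreducts} and \cite[Section~8.1]{BJP}. That is, the set $\mL\setminus\{c\}$, with $xy|z$ read as $Q(x,y,z,c)$ and with the restriction of $Q$, is isomorphic to $(\mL;C,Q)$.

A \emph{minor} of a relation is obtained by identifying variables. Minors of affine Horn relations are affine Horn, and minors of unconditional relations are unconditional. The \emph{reduction} of $R$ is the minor that identifies $u$ and $v$ whenever $R$ entails $u=v$. So $R$ is the conjunction of its reduction and some equalities.

\subsection{Refinements}\label{sect:refine}

A tuple $t'$ \emph{refines} $t$ if it satisfies every triple that $t$ satisfies. Equivalently, $t'$ arises from $t$ by replacing the leaf of each class by a tree. If $t$ is not constant on $W$, then $t$ and $t'$ have the same split on $W$. Hence parity clauses pass from $t'$ to $t$, while negative clauses and strict parity clauses pass from $t$ to $t'$.

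To \emph{divide} a class means to replace its leaf by a tree with two leaves. Every refinement is obtained, up to isomorphism, by a sequence of divisions. For $t,s\in\mL^V$, let $t\triangleright s$ be a refinement of $t$ in which each class $K$ receives the tree of $s|_K$. Two variables are equal in $t\triangleright s$ if and only if they are equal in both $t$ and $s$.

\begin{lemma}\label{lem:horn}
Let $R\subseteq\mL^V$ be a non-empty affine Horn relation.
\begin{enumerate}
\item If $t,s\in R$, then $t\triangleright s\in R$. Hence the reduction of $R$ contains an injective tuple.
\item Every injective $t\notin R$ violates a parity clause entailed by $R$.
\item Suppose that $R$ contains an injective tuple and that $t$ satisfies all parity clauses entailed by $R$. Then every class of $t$ with at least two elements can be divided so that these clauses still hold.
\end{enumerate}
\end{lemma}

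\begin{proof}
(1) Consider a clause in the definition of $R$. If $t$ or $s$ satisfies one of its disequalities, so does $t\triangleright s$. Otherwise both satisfy its parity clause $[W:e]$. If $t$ is constant on $W$, then $t\triangleright s$ is isomorphic to $s$ on $W$. If not, it has the same split on $W$ as $t$.

(2) The tuple $t$ falsifies a clause in the definition of $R$. As $t$ is injective, all disequalities in this clause have the form $v\neq v$. Since $R\neq\emptyset$, the clause is equivalent to a parity clause.

(3) Let $s\in R$ be injective. Divide the class $K$ according to the split of $s$ on $K$. Every split of the resulting tuple, on any set, is the split of $t$ or of $s$ on that set.
\end{proof}

A relation is \emph{open} if it is closed under refinement.

\begin{lemma}\label{lem:open}
A pH-formula without equalities whose atoms are open relations defines an open relation.
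\end{lemma}

\begin{proof}
Atoms and conjunctions are clear. Let $\psi$ define an open relation, and let $t'$ refine $t$.

Suppose that $\psi(t,c)$ holds. If $c=t(v)$ for some $v$, put $c':=t'(v)$. Otherwise attach $c'$ at the position corresponding to $c$, outside all the trees that replace the leaves of $t$. Then $(t',c')$ refines $(t,c)$. This handles $\exists$.

Suppose that $\psi(t,c)$ holds for all $c$, and let $c'$ be arbitrary. If $c'$ lies below the root of the tree that replaces the leaf $t(v)$, put $c:=t(v)$. If there is no such $v$, attach $c$ at the position corresponding to $c'$. Again $(t',c')$ refines $(t,c)$. This handles $\forall$.
\end{proof}

\section{Hard Languages}\label{sect:hard}

We first deal with $N$ and $Q$ (Section~\ref{sect:NQ}). We then explain how to evaluate circuits in the tree (Section~\ref{sect:circuits}), and use this for jumps and holes (Section~\ref{sect:jumps}). Section~\ref{sect:relays} treats relations in which one equality forces another.

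\subsection{The Relations $N$ and $Q$}\label{sect:NQ}

\begin{proposition}\label{prop:NQ}
The problems $\QCSP(\mL;C,N)$ and $\QCSP(\mL;Q)$ are PSPACE-hard.
\end{proposition}

\begin{proof}
We reduce from quantified 3SAT with three distinct literals in each clause~\cite{GJ}. The sentence starts with $\exists a\,\exists b$. Call a leaf $z$ \emph{true} if $az|b$ and \emph{false} if $bz|a$. Each Boolean variable gets two existential variables $z,\bar z$, one for each of its literals, subject to
\[
N(a,z,b)\wedge N(a,\bar z,b)\wedge N(z,a,\bar z)\wedge N(z,b,\bar z).
\]
This formula holds if and only if one of $z,\bar z$ is true and the other is false.

For a universal Boolean variable, put $\forall y$ in front of $\exists z\,\exists\bar z$ and add $N(y,z,\bar z)$. The choice $y=a$ forces $z$ to be true, and $y=b$ forces $z$ to be false. Conversely, the new constraint holds if $y$ and $z$ are both true or both false, and it always holds if $y$ is neither.

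A clause whose literals have the variables $z_1,z_2,z_3$ becomes
\[
\exists w\,\exists w'\,\big(N(z_1,w,z_2)\wedge N(w,w',z_3)\wedge aw'|b\big).
\]
If $z_1,z_2,z_3$ are false, the first two atoms make $w$ and $w'$ false, so the formula fails. If they are distinct and one is true, we can satisfy it with $w\in\{z_1,z_2\}$ and $w'\in\{w,z_3\}$. The existential player can use new leaves for all literals. So the reduction is correct.

For $Q$, note that each of its four variables can be split off from the other three. So $Q$ entails no parity clause with $e\neq\emptyset$, and by Lemma~\ref{lem:horn}(2) it is not affine Horn. By Theorem~\ref{thm:BJP}, $N$ is pp-definable in $(\mL;C,Q)$. Put $\exists c$ in front of the sentence above, re-root at $c$, and impose $v\neq c$, that is $Q(v,v,c,c)$, on all other existential variables. Since a universal variable may equal $c$, replace $N(y,z,\bar z)$ by
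\[
\exists y'\,\big(y'\neq c\wedge Q(y,y',z,\bar z)\wedge N(y',z,\bar z)\big).
\]
If $y\neq c$, the existential player takes $y'=y$. If $y=c$, she takes $y'$ with $z\bar z|y'$ in the re-rooted tree. If $y=a$ or $y=b$, the quartet forces $y'$ to be true or false, respectively, and this determines the truth value of $z$ as before.
\end{proof}

\subsection{Circuits Along a Branch}\label{sect:circuits}

Fix two variables $r$ and $h$. Write $u<v$ for $vr|u$, which says that $u$ leaves the path from the root to $r$ earlier than $v$ does. This is a strict partial order. Call $v$ \emph{high} if $h<v$. Define
\[
\OR(g;u,u'):=\;u<g\;\wedge\; u'<g,\qquad\qquad \AND(g;u,u'):=\;\exists w\,(gw|u\wedge wr|u').
\]
The formula $\AND(g;u,u')$ implies $u<g\vee u'<g$. Indeed, $g,w,r$ lie on the same side of the split on $\{g,w,r,u,u'\}$, so the other side contains $u$ or $u'$. Conversely, the formula holds if $u<g$ and $u'\neq r$ (take $w=r$), and it holds if $u'<g$ and $u\neq g$ (take $w=g$).

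Given a monotone circuit with binary gates, we introduce a variable for each input and each gate, and impose the corresponding formula for each gate. These are the \emph{circuit constraints}.

\begin{lemma}\label{lem:circuit}
Under the circuit constraints, an OR gate is high if one of its inputs is high, and an AND gate is high if both are.

Conversely, let $g_1,\dots,g_m$ be the gates in topological order, and choose leaves
\[
\bot<\lambda_1<\dots<\lambda_m<h<\top<\mu_1<\dots<\mu_m<r.
\]
Label the inputs and gates by $0$ and $1$, so that the label of each gate is at least the value computed from the labels of its two inputs. Assign $\bot$ or $\top$ to each input, and $\lambda_i$ or $\mu_i$ to $g_i$, according to whether the label is $0$ or $1$. Then the circuit constraints hold.
\end{lemma}

\begin{proof}
The first part follows from transitivity. For the second, a gate with label $1$ is larger than both its inputs, and so is an OR gate with label $0$. An AND gate with label $0$ is larger than one of its inputs. No value is $r$, and no gate has the same value as one of its inputs.
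\end{proof}

In particular, $\QCSP(\mL;C)$ is P-hard, by reduction from the monotone circuit value problem~\cite{Goldschlager}. Require the true inputs to be high and the output to be smaller than $h$. This is satisfiable if and only if the circuit evaluates to $0$.

\subsection{Jumps and Holes}\label{sect:jumps}

For the rest of Section~\ref{sect:hard}, let $\Gamma$ be a finite language in which $C$ is pH-definable and $N$ is not. So all pH-definable relations are affine Horn.

\begin{lemma}\label{lem:jump}
If an affine Horn relation $R$ is not unconditional, then some minor of $R$ has a jump.
\end{lemma}

\begin{proof}
We may pass to the reduction, so $R$ contains an injective tuple. Among the tuples outside $R$ that satisfy all parity clauses and negative clauses entailed by $R$, choose $t$ with the most classes. By Lemma~\ref{lem:horn}(2), $t$ is not injective. Divide one of its classes as in Lemma~\ref{lem:horn}(3). The result $t'$ satisfies the same clauses, so $t'\in R$.

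Let $R'$ be the minor that identifies the variables in each class of $t'$, and let $x,y$ stand for the two new classes. Then $R'_{y=x}\neq\emptyset$, since otherwise $R$ would entail the negative clause $\bigvee_{t(u)=t(v)}u\neq v$. So $R'$ has a jump at $(t,x)$, with $t$ viewed as an injective tuple on its classes.
\end{proof}

The next lemma turns a jump into an input for a circuit.

\begin{lemma}\label{lem:flag}
Suppose that a pH-definable relation $R$ has a jump. Then there is a pH-formula $F(x,y,p)$, with further free variables $r$ and $h$, such that
\begin{enumerate}
\item[(F1)] $F(x,x,p)$ implies that $p$ is high.
\end{enumerate}
Moreover, for all leaves $\bot<h<\top<r$ there is a set $Z\subseteq\mL$ that contains an isomorphic copy of every tuple, such that for all $a\in Z$:
\begin{enumerate}
\item[(F2)] $F(a,a,\top)$ holds;
\item[(F3)] $F(a,c,\bot)$ holds for all $c\in Z\setminus\{a\}$, and even for all $c\in\mL\setminus\{a\}$ if the jump is a hole.
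\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\subseteq\mL^{V\cup\{y\}}$ have a jump at $(t,x)$, and put $S:=R_{y=x}$. Call $W\subseteq V$ \emph{bad} if $|W|\geq2$ and no tuple in $S$ has the same split on $W$ as $t$. There is a bad set by Lemma~\ref{lem:horn}(2). Choose a bad set $W$, containing $x$ if possible.

Suppose that $x\notin W$. Then $W\cup\{x\}$ is not bad, so some $s\in S$ has the same split on it as $t$. This split separates $x$ from $W$, since otherwise it would restrict to a common split on $W$. Hence
\begin{equation}\label{eq:far}
\{t(x)\}\,|\,t(W)\qquad\text{and}\qquad\{s(x)\}\,|\,s(W).
\end{equation}

In either case, let $A,B$ be the sides of the split of $t$ on $W$, named so that $x\notin B$, and fix $v\in B$. Let $F$ be obtained from
\[
R\;\wedge\;\bigwedge_{w\in A}wr|h\;\wedge\;\bigwedge_{w\in B}wv|h\;\wedge\;\AND(p;v,h)
\]
by quantifying the variables in $V\setminus\{x\}$ existentially.

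For (F1), suppose that $x=y$. The relation $zz'|h$ is an equivalence relation on $\mL\setminus\{h\}$, whose classes are the subtrees that hang off the path to $h$. One of them consists of the high leaves and contains $A$, and one of them contains $B$. If they were different, the split on $W$ would have the sides $A$ and $B$, which is impossible in $S$. So $v$ is high. Since $v<p$ or $h<p$, the leaf $p$ is high.

Now let $\bot<h<\top<r$ be given. Choose leaves $\gamma<\beta<\bot$ and $h<\alpha<\top$. Put the tree of $t|_A$ in the place of $\alpha$, and the tree of $t|_B$ in the place of $\beta$. If $x\notin W$, put $x$ at $\gamma$. By the choice of $A,B$ and by~\eqref{eq:far}, this is a copy of $t$ on $W\cup\{x\}$. Extend it to a copy $t'$ of $t$ that avoids $\bot,h,\top,r$. Let $D$ consist of these four leaves and the entries of $t'$ other than $t'(x)$, and put
\[
Z:=\{a\in\mL: a\,t'(x)|d\text{ for all }d\in D\}.
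\]
This set contains a copy of every tuple, because any tree can be put in the place of $t'(x)$. All its elements are isomorphic over $D$. So we may assume that $a=t'(x)$.

For (F3), note that $t'$ satisfies the triples in $F$, and that it satisfies $\AND(\bot;v,h)$ because $t'(v)<\bot$. Every $c\in Z\setminus\{a\}$ is a sibling of $a$, so $(t',c)\in R$. For a hole it suffices that $c$ is new for $t'$. If $c\neq a$ is an entry of $t'$, we first move that entry to a sibling with respect to $D\cup\{a\}$. This does not change the isomorphism type of $t'$ over $\bot,h,\top,r$.

For (F2), we need a tuple in $S$ that maps $x$ to $a$ and maps $W$ to high leaves other than $\top$. Such a tuple satisfies the triples in $F$, and it satisfies $\AND(\top;v,h)$ because $h<\top$. If $x\in W$, then $a$ is high, and we put the tree of any tuple of $S$ in the place of $a$, with $x$ at $a$. If $x\notin W$, we use the tuple $s$ from~\eqref{eq:far}, with the tree of $s|_W$ in the place of $\alpha$.
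\end{proof}

In the next two reductions, the universal player chooses a truth value by copying one of two earlier leaves. This encoding is due to Bodirsky and Chen~\cite{BC}. Forcing an early variable to be prepared for both choices is an idea that also underlies the PSPACE-hardness proof in~\cite{ZMW}.

\begin{proposition}\label{prop:jump}
If a relation with a jump is pH-definable in $\Gamma$, then $\QCSP(\Gamma)$ is coNP-hard.
\end{proposition}

\begin{proof}
Write a Boolean formula $\varphi(X_1,\dots,X_n)$ as a monotone circuit with inputs $p_i$ for $X_i$ and $q_i$ for $\neg X_i$, and with output gate $o$. Consider the sentence that starts with $\exists a\,\exists b\,\forall y_1\cdots\forall y_n$ and then quantifies $r,h$ and the circuit variables existentially. Its constraints are the circuit constraints, $o<h$, and
\begin{equation}\label{eq:flags}
F(a,y_i,p_i)\wedge F(b,y_i,q_i)\qquad(1\le i\le n).
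\end{equation}

If $\varphi$ has a satisfying assignment, the universal player sets $y_i=a$ for true $X_i$ and $y_i=b$ for false $X_i$. By (F1) and Lemma~\ref{lem:circuit}, $o$ must be high. So the sentence is false.

If $\varphi$ is unsatisfiable, the existential player starts with $a\neq b$. After the universal moves she chooses $\bot<h<\top<r$ so that $a,b,y_1,\dots,y_n\in Z$. This is possible because an automorphism moves these leaves into any given set $Z$. She gives $p_i$ the label $1$ if and only if $y_i=a$, and $q_i$ the label $1$ if and only if $y_i=b$. She labels each gate by its value under the assignment that makes $X_i$ true if and only if $y_i=a$. The output gets the label $0$. By (F2), (F3), and Lemma~\ref{lem:circuit}, she wins.
\end{proof}

\begin{proposition}\label{prop:hole}
If a relation with a hole is pH-definable in $\Gamma$, then $\QCSP(\Gamma)$ is PSPACE-hard.
\end{proposition}

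\begin{proof}
Let $\mathsf Q_1X_1\cdots\mathsf Q_nX_n\,\varphi$ be a quantified Boolean formula. Write $\varphi_i(X_1,\dots,X_{i-1})$ for the part that starts with $\mathsf Q_i$, and put $\varphi_{n+1}:=\varphi$. Take the circuit for $\varphi$ from the previous proof and call its output $v_{n+1}$. For $i=n,\dots,1$ add the gates
\[
v_i^+=p_i\wedge v_{i+1},\qquad v_i^-=q_i\wedge v_{i+1},\qquad
v_i=\begin{cases}v_i^+\vee v_i^-&\text{if }\mathsf Q_i=\exists,\\ v_i^+\wedge v_i^-&\text{if }\mathsf Q_i=\forall.\end{cases}
\]
The constraints are the circuit constraints, $v_1<h$, and~\eqref{eq:flags}. The prefix starts with $\exists r,h,a,b$, continues with
\[
\exists v_i,v_i^+,v_i^-\;\;\forall y_i\;\;\exists p_i,q_i\qquad\text{for } i=1,\dots,n,
\]
and ends by quantifying the gates of $\varphi$ existentially.

Suppose that the existential player has a winning strategy. An assignment of $X_1,\dots,X_{i-1}$ determines a play against it, with $y_j=a$ for true $X_j$ and $y_j=b$ for false $X_j$. We show by downward induction that if the assignment satisfies $\varphi_i$, then the strategy makes $v_i$ high. For $i=n+1$ this follows from (F1) and Lemma~\ref{lem:circuit}. Let $i\le n$. If $\varphi_{i+1}$ holds with $X_i$ true, then in the continuation $y_i=a$ both $p_i$ and $v_{i+1}$ are high, so $v_i^+$ is high. Likewise, if $\varphi_{i+1}$ holds with $X_i$ false, then $v_i^-$ is high. These two leaves were chosen before $y_i$, so they are the same in both continuations. Hence $v_i$ is high whenever $\varphi_i$ holds. As $v_1<h$, the Boolean formula is false.

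Conversely, suppose that the Boolean formula is false. The existential player fixes leaves as in Lemma~\ref{lem:circuit} and distinct $a,b\in Z$. She reads $X_i$ as true if and only if $y_i=a$, and she labels $p_i$, $q_i$, and the gates of $\varphi$ as in the previous proof. She labels $v_i$ by the value of $\varphi_i$. She labels $v_i^+$ and $v_i^-$ by the values of $\varphi_{i+1}$ with $X_i$ true and false, respectively. These three labels depend only on $y_1,\dots,y_{i-1}$. The labelling satisfies the condition of Lemma~\ref{lem:circuit}, and $v_1$ has the label $0$. The constraints~\eqref{eq:flags} hold for every choice of $y_i$, by (F2) and the version of (F3) for holes. So she wins.
\end{proof}

\subsection{Relays}\label{sect:relays}

A \emph{relay} is a ternary relation $T(x,y,z)$ that entails $x=y\Rightarrow x=z$, contains the constant tuples, and contains all injective tuples with $xz|y$.

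\begin{lemma}\label{lem:relay}
If the reduction of an affine Horn relation is not open, then the relation pp-defines a relay.
\end{lemma}

\begin{proof}
Let $R$ be the reduction. There is $t\in R$ such that dividing one class of $t$ gives a tuple $t'\notin R$. No $s\in R$ has the same classes as $t'$, since $t\triangleright s$ would be isomorphic to $t'$. So the minor given by the classes of $t'$ is non-empty and has no injective tuple. Identifying two variables at a time, we find a minor $R'$ with an injective tuple such that $R'_{y=x}$ is non-empty and has none. By Lemma~\ref{lem:horn}(1), $R'_{y=x}$ entails an equality between two different variables.

Suppose first that it entails $x=v$ for some $v\notin\{x,y\}$. Let $P(x,y,v)$ be the projection of $R'$. It entails $x=y\Rightarrow x=v$, and it contains the constant tuples and an injective tuple. If the latter satisfies $xv|y$, then $P$ is a relay. If it satisfies $yv|x$, then $T(x,y,z):=P(y,x,z)$ is a relay. If it satisfies $xy|v$, put
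\[
T(x,y,z):=\exists u\,\exists v\,\big(P(x,y,u)\wedge P(x,y,v)\wedge P(u,v,z)\big).
\]
Here $x=y$ forces $u=v=x$ and then $z=x$, and constant tuples satisfy $T$. For $x\neq y$, take $u\neq v$ with $\{u,v\}|\{x,y,z\}$.

Otherwise $R'_{y=x}$ entails $u=v$ for two variables outside $\{x,y\}$, and some $s\in R'$ satisfies $x=y\neq u=v$. If $s'\in R'$ is injective, then $s\triangleright s'$ is injective and satisfies $\{x,y\}|\{u,v\}$. Let $P(x,y,u,v)$ be the projection of $R'$, and put
\[
T(x,y,z):=\exists u\,\exists v\,\big(P(x,y,u,v)\wedge P(u,v,x,z)\big).
\]
Again $x=y$ forces $x=z$. For a constant tuple take $u=v\neq x$, and for an injective tuple take $u\neq v$ with $\{u,v\}|\{x,y,z\}$.
\end{proof}

\begin{lemma}\label{lem:relayjump}
A relay and a relation with a jump together pp-define a relation with a hole.
\end{lemma}

\begin{proof}
Let $T$ be a relay and let $R\subseteq\mL^{V\cup\{y\}}$ have a jump at $(t,x)$. Define $R'$ by $\exists z\,(T(x,y,z)\wedge R(V,z))$. Then $R'_{y=x}=R_{y=x}$. If $c$ is new for $t$, a sibling of $t(x)$ with respect to $(t,c)$ witnesses that $(t,c)\in R'$.
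\end{proof}

\begin{proposition}\label{prop:mixed}
If $\Gamma$ is neither strict nor connected, then $\QCSP(\Gamma)$ is coNP-hard.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:jump} and Proposition~\ref{prop:jump}, we may assume that all pH-definable relations are unconditional. We define two relations and then give the reduction.

\emph{A relay.} If an open relation entails $[W:e]$ with $e\neq\emptyset$, then it entails $\NAE(W)$. Otherwise we could take a tuple that is constant on $W$ and divide one variable of $e$ off its class. So an unconditional relation with an open reduction is strict. As $\Gamma$ is not strict, Lemma~\ref{lem:relay} gives a relay $T$. It contains a constant tuple, so it is defined by parity clauses alone. For $a\neq b$, the tuple $(a,b,a)$ has a refinement in $T$, and hence lies in $T$. So $T(a,b,a)$ holds for all $a,b$.

\emph{A disjunction.} Let $R$ be the reduction of a relation of $\Gamma$ that is not connected. Among the tuples outside $R$ that satisfy all parity clauses and $\NAE$ clauses entailed by $R$, choose $t$ with the most classes. It violates a negative clause entailed by $R$, so no tuple in $R$ is constant on every class of $t$. Hence $t$ has two classes $K,K'$ with at least two elements; otherwise it would violate an entailed $\NAE$ clause. Divide $K$, or $K'$, or both, as in the proof of Lemma~\ref{lem:horn}(3). All three resulting tuples lie in $R$. Take the minor given by the classes of the last one, and project to the two halves of $K$ and the two halves of $K'$. We obtain a relation $P(x,x',y,y')$ that entails $x\neq x'\vee y\neq y'$ and contains every tuple that satisfies this clause and $\{x,x'\}|\{y,y'\}$.

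\emph{The reduction.} It is NP-hard to decide satisfiability of a conjunction of clauses each of which has only positive or only negative literals~\cite{GJ}. Write such a formula as $f(X_1,\dots,X_n)\wedge f'(\neg X_1,\dots,\neg X_n)$, with monotone circuits $f,f'$ and output gates $o,o'$. The sentence starts with $\exists a\,\exists b\,\forall y_1\cdots\forall y_n$ and then quantifies the gates existentially. Both circuits have the inputs $y_i$. For a gate $g$ of $f$ with inputs $u,u'$, impose
\[
T(a,u,g)\wedge T(a,u',g)\quad\text{for OR},\qquad\qquad \exists w\,\big(T(a,u,w)\wedge T(w,u',g)\big)\quad\text{for AND}.
\]
Do the same for $f'$ with $b$ in place of $a$, and add $P(a,o,b,o')$.

Evaluate $f$ with $y_i$ read as true if $y_i=a$. Every true gate is forced to equal $a$. Conversely, put the true gates at $a$, and choose for the false gates, in topological order, successive siblings of $a$. Then all constraints for $f$ hold: for a false AND gate take $w=g$ if $u\neq a$, and $w=a$ otherwise. The same applies to $f'$ and $b$.

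If the Boolean formula is satisfiable, the universal player can thus force $o=a$ and $o'=b$, which violates $P$. If it is unsatisfiable and $a\neq b$, then by monotonicity one of the outputs is false in every play. The assignment just described then satisfies $P$.
\end{proof}

\section{Evaluating Quantified Formulas}\label{sect:alg}

We first solve the game for parity clauses (Section~\ref{sect:safe}). We then add negative clauses, which gives the two polynomial-time algorithms (Section~\ref{sect:negative}). Section~\ref{sect:noholes} gives a coNP algorithm in the absence of holes.

\subsection{Safe Positions}\label{sect:safe}

Consider a prenex sentence with variables $v_1,\dots,v_n$, in this order, whose matrix is a conjunction of parity clauses. Put $V_j:=\{v_1,\dots,v_j\}$. For $U\subseteq V_n$, let $L(U)$ be the span, under symmetric difference, of the sets $e$ such that the matrix has a clause $[W:e]$ with $W\subseteq U$. By~\eqref{eq:rules}, the matrix implies $[U:e]$ for all $e\in L(U)$.

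\begin{definition}
A variable is \emph{determined in $U$} if it is the last variable of some $e\in L(U)$. The set $U$ is \emph{$j$-closed} if every existential variable in $U\setminus V_j$ is determined in $U$. A tuple $t\in\mL^{V_j}$ is \emph{safe} if it satisfies $[U\cap V_j:e]$ for all $j$-closed $U$ and all $e\in L(U)$ with $e\subseteq V_j$.
\end{definition}

The empty tuple is safe. Every set is $n$-closed, so a safe tuple on $V_n$ satisfies the matrix.

\begin{lemma}\label{lem:unsafe}
From an unsafe position, the universal player can falsify the matrix, and he can do so using only new leaves.
\end{lemma}

\begin{proof}
Let $t$ violate $[W:e]$, where $W=U\cap V_j$ for a $j$-closed set $U$ and $e\in L(U)$. Choose $w,w'\in W$ with $t(w)\neq t(w')$. The universal player always plays a sibling of $t(w)$. So $yw|w'$ holds for every later universal variable $y$.

Suppose that the final tuple satisfies the matrix, and let $U_0,U_1$ be the sides of its split on $U$. This split satisfies $[U:e]$, so it does not restrict to a split of $W$. Say $W\subseteq U_0$, and let $v$ be the first variable of $U_1$. Then $v\notin V_j$ and $ww'|v$, so $v$ is existential. Hence $v$ is the last variable of some $f\in L(U)$. But then $f\cap U_1=\{v\}$, which violates $[U:f]$.
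\end{proof}

Unions of $j$-closed sets are $j$-closed, and subsets of $V_j$ are $j$-closed. So for $W\subseteq V_j$ there is a largest $j$-closed set $\cl_j(W)$ whose intersection with $V_j$ is $W$, and it grows with $W$. It can be computed in polynomial time: start with $W\cup(V_n\setminus V_j)$, and keep deleting existential variables outside $V_j$ that are not determined in the current set. Each test is a Gaussian elimination.

We say that $W\subseteq V_j$ \emph{binds} $v=v_{j+1}$ if $v$ is determined in $\cl_{j+1}(W\cup\{v\})$. This property passes to supersets of $W$ in $V_j$, and the empty set binds nothing. If $W$ binds $v$, then safety on $V_{j+1}$ includes a clause $[W\cup\{v\}:e]$ with $v\in e$. Therefore:
\begin{equation}\label{eq:binds}
\text{if $W$ binds $v$ and $\{c\}\,|\,t(W)$, then $(t,c)$ is unsafe.}
\end{equation}
In particular, if $t$ is constant on a set that binds $v$, then the only possible safe move is this constant value.

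\begin{lemma}\label{lem:moves}
Let $t\in\mL^{V_j}$ be safe, and let $v=v_{j+1}$.
\begin{enumerate}
\item If $v$ is universal and $V_j$ does not bind $v$, then $(t,c)$ is safe for every $c$.
\item If $v$ is existential, then $(t,c)$ is safe for some $c$. If no class of $t$ binds $v$, then $c$ can be chosen new.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be $(j+1)$-closed, and let $e\in L(U)$ with $e\subseteq V_{j+1}$. Then $U$ is $j$-closed. Since $U\subseteq\cl_{j+1}(V_{j+1})$, we have $v\notin e$. So $t$ satisfies $[U\cap V_j:e]$, and~\eqref{eq:rules} gives $[U\cap V_{j+1}:e]$.

(2) We may assume that $j\geq1$. We walk down the tree of $t$, starting at the root. Let $W_i$ be the set of variables below the $i$-th node of the walk, so $W_0=V_j$, and put $U_i:=\cl_{j+1}(W_i\cup\{v\})$. There are three cases.
\begin{itemize}
\item If $W_i$ does not bind $v$, attach a new leaf $c$ directly above the node, and stop.
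\item If $W_i$ binds $v$ and the node is a leaf, let $c$ be this leaf, and stop.
\item Otherwise choose $f\in L(U_i)$ with last variable $v$. Exactly one side of the split of $t$ on $W_i$ contains an odd number of elements of $f\setminus\{v\}$. Let $W_{i+1}$ be this side, and continue.
\end{itemize}
The second case occurs only if a class of $t$ binds $v$.

We claim that $(t,c)$ satisfies $[W_i\cup\{v\}:e]$ for each $i$ and all $e\in L(U_i)$ with $e\subseteq V_{j+1}$. In the first case, the split separates $v$ from $W_i$, and $v\notin e$. In the second, the tuple is constant on $W_i\cup\{v\}$. In the third, $U_i$ is $j$-closed, so the claim holds when $v\notin e$ because $t$ is safe. It holds for $f$ because $v$ goes to the side $W_{i+1}$. It then holds for every $e$ containing $v$, since $e=f+(e+f)$.

Now let $U$ be any $(j+1)$-closed set, let $e\in L(U)$ with $e\subseteq V_{j+1}$, and put $W:=U\cap V_j$. If $v\notin U$, then $U$ is $j$-closed and we are done. So let $v\in U$, and assume that $(t,c)$ is not constant on $W\cup\{v\}$. Take the largest $i$ with $W\subseteq W_i$. Then $U\subseteq U_i$, so $e\in L(U_i)$. Moreover, $W\cup\{v\}$ meets both sides of the split on $W_i\cup\{v\}$. Indeed, the second case is excluded at step $i$; in the first case $W\neq\emptyset$; and in the third $W\not\subseteq W_{i+1}$. So $[W\cup\{v\}:e]$ follows from the claim.
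\end{proof}

Call the sentence \emph{admissible} if there is no universal variable $v_{j+1}$ such that $V_j$ binds $v_{j+1}$. By~\eqref{eq:binds} and the two lemmas, a quantified conjunction of parity clauses is true if and only if it is admissible.

In the \emph{injective game}, both players must choose new leaves.

\begin{proposition}\label{prop:injective}
The winner of the injective game on a quantified conjunction of affine Horn clauses can be found in polynomial time.
\end{proposition}

\begin{proof}
Delete all clauses with a disequality between two different variables. Each remaining clause is either unsatisfiable, in which case the universal player wins, or equivalent to a parity clause. For parity clauses, the existential player wins if and only if the sentence is admissible and no one-element set binds an existential variable. These conditions are necessary by~\eqref{eq:binds} and Lemma~\ref{lem:unsafe}, and sufficient by Lemma~\ref{lem:moves}.
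\end{proof}

\subsection{Negative Clauses}\label{sect:negative}

Now let the matrix of $\Phi$ consist of parity clauses and negative clauses. The notions of Section~\ref{sect:safe} refer to the parity clauses only. If $\Phi$ is not admissible it is false, so we assume that it is admissible.

A \emph{pattern} $\pi$ maps some of the universal variables to earlier variables. The universal player \emph{follows} $\pi$ if he gives $y$ the value of $\pi(y)$ when this is defined, and a new value otherwise. Every play follows some pattern.

We define a partition $E_\pi$ of the variables from left to right. A universal variable $y$ joins the block of $\pi(y)$ if this is defined. An existential variable joins a block that binds it if there is one. In all other cases the variable starts a new block.

Suppose that the universal player follows $\pi$ and the existential player uses Lemma~\ref{lem:moves}. Then all positions are safe. By induction and~\eqref{eq:binds}, the classes of the current tuple are exactly the current blocks, and at most one of them binds the next existential variable. So $E_\pi$ is well defined. It can be computed in polynomial time.

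\begin{proposition}\label{prop:unconditional}
An admissible sentence $\Phi$ is true if and only if $E_\pi$, read as equality, satisfies the negative clauses for every pattern $\pi$. Hence $\QCSP(\Gamma)$ is in coNP for every finite unconditional language $\Gamma$.
\end{proposition}

\begin{proof}
If the condition holds, the strategy of Lemma~\ref{lem:moves} wins. Conversely, let the universal player follow $\pi$ against any winning strategy. All positions are safe by Lemma~\ref{lem:unsafe}. By induction and~\eqref{eq:binds}, the final tuple is constant on each block of $E_\pi$. It satisfies the negative clauses, and so $E_\pi$ does too.
\end{proof}

For a variable $x$, let $\pi_x$ be the pattern that maps all universal variables after $x$ to $x$. Let $K(x)$ be the block of $x$ in $E_{\pi_x}$. Since binding passes to supersets, induction along the prefix shows:
\begin{equation}\label{eq:blocks}
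\text{for every $\pi$, a block of $E_\pi$ with first variable $x$ is contained in $K(x)$.}
\end{equation}

We also use that equalities can be eliminated from any prenex pH-sentence. Consider an atom $u=v$ in which $v$ comes after $u$. If $v$ is universal, the sentence is false. Otherwise we replace $v$ by $u$.

\begin{theorem}\label{thm:P}
If a finite language $\Gamma$ is connected or strict, then $\QCSP(\Gamma)$ is in P.
\end{theorem}

\begin{proof}
Replace each atom by its definition. Suppose first that $\Gamma$ is connected. Test admissibility. By~\eqref{eq:blocks}, some $E_\pi$ violates $\NAE(W)$ if and only if $W\subseteq K(x)$ for some $x$. So the condition of Proposition~\ref{prop:unconditional} can be tested in polynomial time.

Suppose now that $\Gamma$ is strict. Eliminate the equalities and test admissibility. The remaining constraints are strict parity clauses and negative clauses, which are open. By Lemma~\ref{lem:open}, the winning positions of the existential player are closed under refinement.

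If some $K(x)$ contains an existential variable $v$ after $x$, then the sentence is false. Indeed, let the universal player follow $\pi_x$ against a winning strategy. When $v$ is played, the tuple is constant on a set that binds $v$, so $v$ receives this value. Moving $v$ to a sibling gives a refinement, which is still winning but is unsafe by~\eqref{eq:binds}. This contradicts Lemma~\ref{lem:unsafe}.

Otherwise, by~\eqref{eq:blocks}, the partitions $E_\pi$ are exactly those in which every variable that is not first in its block is universal. A clause $\bigvee_i x_i\neq y_i$ is violated by such a partition if and only if the partition generated by the pairs $(x_i,y_i)$ is itself of this kind. This is easy to test.
\end{proof}

\subsection{Languages Without Holes}\label{sect:noholes}

\begin{proposition}\label{prop:noholes}
Let $\Gamma$ be a finite language of affine Horn relations whose reductions are open. If no relation with a hole is pH-definable in $\Gamma$, then $\QCSP(\Gamma)$ is in coNP.
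\end{proposition}

\begin{proof}
Write each atom as a conjunction of its reduction and equalities, and eliminate the equalities. We obtain a sentence $\Phi$ whose atoms are open. For a pattern $\pi$, let $\Phi_\pi$ arise by deleting $\forall y$ and substituting $\pi(y)$ for $y$ whenever $\pi(y)$ is defined, working from right to left. We show that $\Phi$ is true if and only if the existential player wins the injective game on every $\Phi_\pi$. By Proposition~\ref{prop:injective}, this condition is in coNP.

If $\Phi$ is true, then so is $\Phi_\pi$. Whenever a winning move of the existential player repeats a leaf, she can play a sibling instead, by Lemma~\ref{lem:open}. So she wins the injective game.

For the converse, consider prenex pH-formulas $\psi$ with a set $V$ of free variables, and allow patterns to take values in $V$ as well. Call $\psi$ \emph{viable} if for every $\pi$ the existential player wins the injective game on $\psi_\pi$ from at least one injective tuple in $\mL^V$. We claim that if $\psi$ is viable, then every injective $t$ from which she wins the injective game on $\psi$ satisfies $\psi$. In particular, viable formulas are satisfiable.

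We use induction on the number of quantifiers. Without quantifiers there is nothing to prove. If $\psi$ is $\exists v\,\psi'$, then $\psi'$ is viable, and we apply the induction hypothesis after a winning move.

Let $\psi$ be $\forall y\,\psi'$, and let $R$ be the relation defined by $\psi'$. The patterns that are undefined at $y$ show that $\psi'$ is viable. So $(t,c)\in R$ for every new $c$. For $x\in V$, the patterns with $\pi(y)=x$ show that $\psi'$ with $x$ substituted for $y$ is viable. So $R_{y=x}\neq\emptyset$. As $R$ has no hole at $(t,x)$, we get $(t,t(x))\in R$. Hence $t$ satisfies $\psi$.
\end{proof}

\section{Main Results}\label{sect:main}

We can now prove the two theorems of Section~\ref{sect:problems}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1 follows from Theorem~\ref{thm:P} and the P-hardness shown in Section~\ref{sect:circuits}. For part~3, use Proposition~\ref{prop:NQ} if $N$ is pH-definable, and Proposition~\ref{prop:hole} if it is not.

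In part~2, all pH-definable relations are affine Horn by Theorem~\ref{thm:BJP}. Proposition~\ref{prop:mixed} gives coNP-hardness. If $\Gamma$ is unconditional, Proposition~\ref{prop:unconditional} gives membership in coNP. If not, a relation with a jump is pp-definable by Lemma~\ref{lem:jump}. As no relation with a hole is pH-definable, Lemma~\ref{lem:relayjump} shows that no relay is pp-definable. By Lemma~\ref{lem:relay}, the reductions of all relations of $\Gamma$ are open. So Proposition~\ref{prop:noholes} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
By Theorem~\ref{thm:BJP}, $C$ or $Q$ is pp-definable in $\Gamma$. In the first case Theorem~\ref{thm:main} applies. In the second, the problem is PSPACE-complete by Proposition~\ref{prop:NQ}.
\end{proof}

Let us check that the coNP-complete case occurs, as claimed in Example~\ref{ex:conp}. The relation $R_1$ is a parity clause and $R_2$ is a negative clause, so the problem for $(\mL;C,R_1,R_2)$ is in coNP by Proposition~\ref{prop:unconditional}. The relation $R_1$ entails no equality between different variables and is not open, so it is not strict. The tuples with $x=y\neq u=v$ satisfy all parity clauses and $\NAE$ clauses entailed by $R_2$, so $R_2$ is not connected. By Theorem~\ref{thm:main}, the problem is coNP-hard.

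Finally, suppose that the relations of $\Gamma$ are given by quantifier-free formulas. Then it is decidable whether $\Gamma$ is strict or connected: compare each relation with the conjunction of the finitely many clauses of the permitted kinds that it entails. So the tractability border in Theorem~\ref{thm:main} is effective. Our criterion for the border between coNP and PSPACE ranges over all pH-definable relations, and we have not shown that it is decidable. The degenerate languages, apart from the equality languages of~\cite{ZMW}, also remain to be classified. The algorithms of Section~\ref{sect:alg} apply to them, but our hardness proofs need $C$ or $Q$.

\end{document}
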